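\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\medskip\noindent{\bfseries Remark:}}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\bbF}{\mathbb F}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\textbf{On the Size of the Graphs $G$ Needed for $\hom(G,H)$ to Determine a Weighted Graph $H$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Govorov, extending a theorem of Lov\'asz, proved that a twin-free graph $H$ with arbitrary vertex and edge weights in a field of characteristic $0$ is determined by the values $\hom(G,H)$ on simple graphs $G$. Their test graphs $G$ are exponentially large in $m=|V(H)|$. The best known bound was $4m^2-m$ vertices, and it requires $H$ to be undirected with positive vertex weights and real edge weights. We prove that $O(m^{3/2}\log m)$ unlabeled vertices suffice for arbitrary weights, for directed and undirected graphs, and with any number of labels. We also prove that no linear bound holds: $\Omega(m\log^2m/\log\log m)$ vertices can be necessary, even for positive vertex weights and $0$-$1$ edge weights. For vertex-weighted graphs of bounded degree we find the exact order, $\Theta(m\log m)$. The general upper and lower bounds also hold for forcing generalized quasirandom graphs.
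\end{abstract}

\section{Introduction}\label{sec:intro}

In 1967 Lov\'asz~\cite{Lov67} proved that a finite graph $H$ is determined up to isomorphism by the numbers $\hom(G,H)$ of homomorphisms into it. His proof only uses graphs $G$ that have no more vertices than $H$. The theorem was later extended to weighted graphs $H$, by Lov\'asz~\cite{Lov06} for positive vertex weights and real edge weights, and by Schrijver~\cite{Sch09} for unit vertex weights and complex edge weights. Cai and Govorov~\cite{CG} proved it for arbitrary weights in a field of characteristic $0$, with $G$ restricted to simple graphs, and Young~\cite{You} carried their method over to \#CSP. When vertex weights are present one has to assume that $H$ is \emph{twin-free}, i.e., that no two vertices have the same edge weights to and from all vertices.

For a weighted graph on $m$ vertices it is much less clear how large $G$ must be. The proof in~\cite{CG} gives test graphs with $m^{O(m^3)}$ vertices. Better bounds are known for undirected graphs with positive vertex weights and real edge weights, where the question arises in the study of generalized quasirandom graphs. Lov\'asz and S\'os~\cite{LS08} obtained $(10m)^m+m$, and Lov\'asz~\cite[Theorem 5.33]{Lov12} obtained $O(m^8)$. Grzesik, Kr\'al' and Pikhurko~\cite{GKP} reduced this to $4m^2-m$, and to $2m+1$ when the weighted degrees are distinct. Their proof uses positivity, and we know of no earlier polynomial bound when vertex weights can cancel.

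We go below the quadratic bound in the full generality of~\cite{CG}, and we show that a linear bound is false. Without labels our results read as follows.

\begin{theorem}\label{thm:intro}
Let $N(m)$ be the least $n$ with the following property: any two nonisomorphic twin-free weighted graphs with at most $m$ vertices, over a field of characteristic $0$, are distinguished by $\hom(G,\cdot)$ for some simple graph $G$ with at most $n$ vertices. Then
\[
N(m)=O\big(m^{3/2}\log m\big)\qquad\text{and}\qquad N(m)=\Omega\Big(\frac{m\log^2m}{\log\log m}\Big).
\]
\end{theorem}

The upper bound is proved in two steps. First we construct a linear combination of small simple graphs which discards every map into $H$ except those given by a symmetry of the edge weights. A construction of this kind, of quadratic size, is central in~\cite{GKP}. Ours uses determinants and interpolation in place of positivity, so it works over any field. It leaves the problem of separating two vectors of vertex weights by a low degree polynomial invariant of the symmetry group.

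For a general permutation group on $m\ge3$ points the invariants are generated in degree at most $\binom m2$~\cite{Gob95}, and the alternating group needs this degree even to separate orbits. In the second step we show that degree $O(m^{3/2}\log m)$ separates orbits for the automorphism group of any edge-colored graph. For the particular case of $\Sym(n)$ acting on pairs, Hordan, Derksen, Petrache and Dym~\cite{HDPD} recently proved the bound $O(n^3)$. Like them, we average a polynomial that takes the values $0$ and $1$. Our polynomials come from one elementary lemma, which we call the \emph{Counting Argument}. We combine it with a familiar device from graph isomorphism testing (see~\cite{Bab16}), namely fixing points until each orbit either splits or has a dominant relation.

For the lower bound we place iterated preimages under Chebyshev polynomials at the leaves of a tree, and attach a parity gadget in the style of Cai, F\"urer and Immerman~\cite{CFI}. The example shows that the linear bound in~\cite{GKP} does not survive when the degrees may coincide.

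We do not determine the order of $N(m)$. We expect that $N(m)=m^{1+o(1)}$, but we prove matching bounds only for vertex-weighted graphs of bounded degree.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. Let $\bbF$ be a field. An \emph{$\bbF$-weighted graph} $H$ on $[m]$ consists of vertex weights $\alpha_i\in\bbF\setminus\{0\}$ and edge weights $\beta_{ij}\in\bbF$ for $i,j\in[m]$. It is undirected if $\beta_{ij}=\beta_{ji}$ for all $i,j$. Vertices $i\ne j$ are \emph{twins} if $\beta_{il}=\beta_{jl}$ and $\beta_{li}=\beta_{lj}$ for all $l$. A second weighted graph $H'$ always has vertex set $[m']$ and weights $\alpha',\beta'$. In any statement the graphs are either all directed or all undirected.

A \emph{$k$-labeled graph} has $k$ distinct vertices labeled $1,\dots,k$. As in~\cite{CG}, it is \emph{simple} if it has no loops, at most one edge between any two vertices (counting both directions), and no edge between labeled vertices. For $\varphi\colon[k]\to[m]$ let
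\[
\hom_\varphi(G,H)=\sum_{\xi}\ \prod_{u\text{ unlabeled}}\alpha_{\xi(u)}\prod_{uv\in E(G)}\beta_{\xi(u)\xi(v)},
\]
where $\xi$ ranges over the maps $V(G)\to[m]$ that send the vertex labeled $i$ to $\varphi(i)$ for each $i$. For $k=0$ this is $\hom(G,H)$. Given $\psi\colon[k]\to[m']$, we write
\[
(H,\varphi)\equiv_n(H',\psi)
\]
if $\hom_\varphi(G,H)=\hom_\psi(G,H')$ for all simple $k$-labeled $G$ with at most $n$ \emph{unlabeled} vertices. We write $(H,\varphi)\cong(H',\psi)$ if some bijection $\sigma\colon[m]\to[m']$ preserves all vertex and edge weights and satisfies $\psi=\sigma\circ\varphi$. The group of such bijections from $(H,\varphi)$ to itself is $\Aut(H,\varphi)$.

Let $\Delta\le\Sym(\Omega)$, with $\Omega$ finite. The orbit and the stabilizer of $i\in\Omega$ are $\Delta i$ and $\Delta_i$, and $\Delta^W$ is the group induced on an invariant set $W$. The orbits on $\Omega\times\Omega$ are called \emph{orbitals}. The group is \emph{$2$-closed} if it contains every permutation that preserves all its orbitals. The group of permutations preserving the edge weights of $H$ is $2$-closed, and so is every point stabilizer in a $2$-closed group.

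We reserve the word orbit for subsets of $\Omega$. For $x\in\bbF^\Omega$ we call $\{x\circ\gamma:\gamma\in\Delta\}$ the \emph{$\Delta$-class} of $x$. For a finite set $X\subseteq\bbF^\Omega$, let $t_\Delta(X)$ be the number of $\Delta$-classes that meet $X$. We say $X$ is \emph{balanced on} $O\subseteq\Omega$ if the multiset $\{x_i:i\in O\}$ is the same for all $x\in X$, and \emph{$\Delta$-balanced} if it is balanced on every orbit of $\Delta$.

\section{Our results}

The following is our Main Theorem. Theorem~3.1 of~\cite{CG} reaches the same conclusion assuming $\equiv_n$ for all $n$, and its proof gives $n=m^{O(k+m^3)}$. Our bound does not depend on $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Char\bbF=0$, and let $H,H'$ be (directed or undirected) $\bbF$-weighted graphs, where $H$ is twin-free and $m\ge\max(m',2)$. Let $k\ge0$, $\varphi\colon[k]\to[m]$ and $\psi\colon[k]\to[m']$. If $(H,\varphi)\equiv_n(H',\psi)$ for some $n\ge Cm^{3/2}\log m$, then $(H,\varphi)\cong(H',\psi)$.
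\end{theorem}

Theorem~\ref{thm:intro} follows from the case $k=0$ together with the next result.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that for every large $m$ there are nonisomorphic twin-free undirected graphs $H,H'$, with at most $m$ vertices, positive real vertex weights and $0$-$1$ edge weights, for which $\hom(G,H)=\hom(G,H')$ whenever
\[
|V(G)|\le c_0\,m\log^2m/\log\log m .
\]
Here $G$ need not be simple. With $c_0\,m\log m$ in place of this bound, $H$ and $H'$ can be chosen to have maximum degree at most $9$.
\end{theorem}

The last statement is optimal up to a constant factor.

\begin{theorem}\label{thm:bounded}
In Theorem~\ref{thm:main}, suppose that $H$ is undirected, with $0$-$1$ edge weights and maximum degree at most $d$. Then $n\ge C_d\,m\log m$ suffices, where $C_d$ depends only on $d$.
\end{theorem}

In finite characteristic there are counterexamples to the isomorphism theorem~\cite{CG}. The next theorem says exactly which $(H,\varphi)$ admit one, and gives a quadratic bound for all the others.

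\begin{theorem}\label{thm:charp}
Let $\Char\bbF=p>0$, let $H$ be twin-free with $m\ge2$, and let $\varphi\colon[k]\to[m]$. If $p\nmid|\Aut(H,\varphi)|$, then the conclusion of Theorem~\ref{thm:main} holds for all $(H',\psi)$ with $m'\le m$, provided $n\ge m^2/2+Cm^{3/2}\log m$. If $p$ divides $|\Aut(H,\varphi)|$, then some $(H',\psi)$ with $m'<m$ satisfies $(H,\varphi)\equiv_n(H',\psi)$ for all $n$.
\end{theorem}

Finally, we improve the main theorem of~\cite{GKP}. The terms are defined in Section~\ref{sec:graphons}.

\begin{corollary}\label{cor:graphon}
For $q\ge2$, every $q$-step kernel is forced by the simple graphs with $O(q^{3/2}\log q)$ vertices. For large $q$, some step graphon with at most $q$ parts is not forced by the graphs with at most $c_0\,q\log^2q/\log\log q$ vertices.
\end{corollary}

\section{The Counting Argument}\label{sec:counting}

Throughout, $X\subseteq\bbF^\Omega$ is finite and nonempty. It need not be invariant under any group. A nonempty $Y\subseteq X$ is a \emph{cut of $X$ of degree $D$} if some polynomial of total degree at most $D$ equals $1$ on $Y$ and $0$ on $X\setminus Y$. Level sets of functions on $X$ are understood to be nonempty. We use the following facts freely.
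\begin{itemize}
\item A cut of a cut is a cut, and the degrees add.
\item A disjoint union of cuts of degree $D$ is a cut of degree $D$.
\item A cut of a coordinate projection of $X$ pulls back to a cut of $X$ of the same degree.
\item If a polynomial of degree at most $b$ takes at most $n$ values on $X$, then its level sets are cuts of degree $(n-1)b$, by Lagrange interpolation.
\end{itemize}

The next lemma finds all occurrences of a value for about the price of reading one coordinate.

\begin{lemma}\label{lem:count}
Let $z_1,\dots,z_n$ be polynomials of degree at most $b$ such that the multiset $\{z_1(x),\dots,z_n(x)\}$ is the same for all $x\in X$. Let $\lambda\in\bbF$ and $[n]=\bigsqcup_aI_a$. Then every level set of
\[
x\mapsto\big(|\{i\in I_a:z_i(x)=\lambda\}|\big)_a
\]
is a cut of $X$ of degree $nb$.
\end{lemma}
\begin{proof}
Consider the level set with value $(n_a)_a$. Let $f=\prod_ae_{|I_a|-n_a}\big((z_i-\lambda)_{i\in I_a}\big)$, where $e_j$ is the $j$-th elementary symmetric polynomial. The sum of the counts is constant on $X$. So if $x$ is outside the level set, its count in some $I_a$ exceeds $n_a$. Then fewer than $|I_a|-n_a$ arguments of the $a$-th factor are nonzero, and $f(x)=0$. If $x$ is in the level set, then $f(x)$ is the product of all nonzero $z_i(x)-\lambda$, which is a nonzero constant.
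\end{proof}

If a function is constant on $\Delta$-classes but not on $X$, then one of its level sets $Y$ has $t_\Delta(Y)\le t_\Delta(X)/2$. We say that passing to such a subset \emph{halves} $t_\Delta$.

\begin{corollary}\label{cor:balance}
Suppose $\Omega$ is partitioned into $\Delta$-invariant sets of size at most $s$, and $X$ is balanced on each of them. Then $X$ has a $\Delta$-balanced cut $Y$ of degree $s\log(t_\Delta(X)/t_\Delta(Y))$.
\end{corollary}
\begin{proof}
If $X$ is not $\Delta$-balanced, there are a part and a value $\lambda$ such that the numbers of occurrences of $\lambda$ in the orbits inside this part are not all constant on $X$. By Lemma~\ref{lem:count}, a cut of degree $s$ halves $t_\Delta$. Repeat.
\end{proof}

A partition of $\Omega$ whose parts are permuted by $\Delta$ is \emph{free} if $\Delta$ contains every permutation of $\Omega$ that agrees on each part with some element of $\Delta$ (depending on the part). We call its parts \emph{components}, and the set of $\Delta$-images of a component a \emph{family}. The restrictions $x|_Q$ and $x'|_{Q'}$ to two components have the same \emph{type} if $x|_Q=(x'\circ\gamma)|_Q$ for some $\gamma\in\Delta$ with $\gamma Q=Q'$. By freeness, two vectors lie in the same $\Delta$-class iff they have the same number of components of each type.

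\begin{lemma}\label{lem:free}
Let $\Char\bbF=0$. Suppose $\Delta$ has a free partition, and every orbit has size at most $s$ and meets every component in at most $b$ points. Then every $\Delta$-balanced $X$ has a cut of degree $2s\log t_\Delta(X)+b|\Omega|$ that lies in one $\Delta$-class.
\end{lemma}
\begin{proof}
For a pair $a=(O,\lambda)$ consisting of an orbit and a value, and a component $Q$, let $n_a(Q,x)=|\{i\in Q\cap O:x_i=\lambda\}|$. Call $(n_a(Q,x))_a$ the \emph{profile} of $Q$ in $x$. The type determines the profile. The profile determines the family, since all components meeting a given orbit form one family. In a family of $r$ components, each of them meets each orbit in at most $s/r$ points. Call a profile \emph{varying} if the number of components having it is not constant on $X$. As long as $t_\Delta(X)>1$, we halve $t_\Delta$ in one of two ways.

\medskip\noindent\emph{Case 1: some profile is varying.} We find a cut of degree $2s$ that halves $t_\Delta$. Let the family of this profile have $r$ components. We choose conditions of the form $n_a=\mu$ one at a time, and let $\calQ_j(x)$ be the set of components of the family that satisfy the first $j$ conditions in $x$. We maintain three properties.
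\begin{enumerate}
\item[(i)] $|\calQ_j(x)|$ is a constant $r_j\le r/2^j$, and $\sum_{Q\in\calQ_j(x)}n_a(Q,x)$ is constant on $X$ for every $a$.
\item[(ii)] Some varying profile of the family satisfies the $j$ conditions.
\item[(iii)] The level sets of $x\mapsto\calQ_j(x)$ are cuts of degree $2s(1-2^{-j})$.
\end{enumerate}
They hold for $j=0$, since $X$ is $\Delta$-balanced. Suppose they hold for $j$, and fix a level set of $\calQ_j$. By (i), it is balanced on $O\cap\bigcup\calQ_j$ for every orbit $O$, and this set has at most $s/2^j$ points. By Lemma~\ref{lem:count}, for any $a$, the level sets of $(n_a(Q,x))_{Q\in\calQ_j}$ are cuts of it of degree $s/2^j$. Using this twice and taking disjoint unions, we see that for all $a,a',\mu,\mu'$ the level sets of
\begin{equation}\label{eq:twocounts}
x\mapsto|\{Q\in\calQ_j(x):n_a(Q,x)=\mu,\ n_{a'}(Q,x)=\mu'\}|
\end{equation}
are cuts of $X$ of degree $2s$. These functions are constant on $\Delta$-classes. If one of them is not constant on $X$, we are done.

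Suppose they are all constant. Since $r_j$ is constant, (ii) implies that at least two varying profiles satisfy the $j$ conditions. They have different values $\mu,\mu'$ in some coordinate $a$. The numbers of $Q\in\calQ_j(x)$ with $n_a=\mu$ and with $n_a=\mu'$ are constants, and one of them, say the first, is at most $r_j/2$. Add the condition $n_a=\mu$. Then (i) holds for $j+1$ because the functions~\eqref{eq:twocounts} are constant, (ii) holds by the choice of $\mu$, and (iii) holds by the previous paragraph. As (ii) forces $r_j\ge1$, this cannot go on forever.

\medskip\noindent\emph{Case 2: no profile is varying.} Since $t_\Delta(X)>1$, there is a profile $w$ such that the multiset of types of the components with profile $w$ is not constant on $X$. Choose $x^0\in X$ whose multiset is shared by at most half of the classes meeting $X$.

Let the family of $w$ have $r$ components. For $Q$ in this family put $z_Q=\sum_{O,j}c_{O,j}\,e_j\big((x_i)_{i\in Q\cap O}\big)$. This polynomial has degree at most $s/r$, and its value depends only on the profile of $Q$. As $\bbF$ is infinite, we can choose the coefficients $c_{O,j}$ so that the finitely many profiles occurring in this family get different values. Lemma~\ref{lem:count}, applied to the $z_Q$ with singleton parts, gives a cut of degree $s$ that contains $x^0$ and on which the set of components with profile $w$ is fixed. Let $U_w$ be their union. On this cut each coordinate in $U_w$ takes at most $b$ values, so a further cut of degree $b|U_w|$ forces $x=x^0$ on $U_w$. This halves $t_\Delta$.

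\medskip
There are at most $\log t_\Delta(X)$ steps. A profile used in Case 2 is never used there again, and the sets $U_w$ are pairwise disjoint. The bound follows.
\end{proof}

\section{From simple graphs to polynomials}\label{sec:simple}

In this section $\bbF$ is any field, $H$ is twin-free, and $m\ge\max(m',2)$. Let $\Gamma$ be the group of permutations of $[m]$ that preserve the edge weights of $H$ and fix $\varphi([k])$ pointwise. Let $\Sigma$ be the (possibly empty) set of bijections $\sigma\colon[m]\to[m']$ that preserve edge weights and satisfy $\psi=\sigma\circ\varphi$. Our goal is the following.

\begin{lemma}\label{lem:reduction}
There are integers $\kappa\ge0$ and $n_0=O(m^{3/2}\log m)$ such that if $(H,\varphi)\equiv_{n_0+D}(H',\psi)$, then
\begin{equation}\label{eq:moments}
\Big(\prod_i\alpha_i\Big)^{\kappa}\sum_{\gamma\in\Gamma}f(\alpha\circ\gamma)=\Big(\prod_i\alpha'_i\Big)^{\kappa}\sum_{\sigma\in\Sigma}f(\alpha'\circ\sigma)
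\end{equation}
for every $f\in\bbF[x_1,\dots,x_m]$ of degree at most $D$. If $H$ has $0$-$1$ edge weights, we can take $n_0=O(m\log m)$. The implied constants are absolute.
\end{lemma}

The \emph{probes at} $j\in[m]$ are the functions $v\mapsto\beta_{vj}$ and $v\mapsto\beta_{jv}$ on $[m]$. Since $H$ is twin-free, the probes separate the points of $[m]$. For a sequence $S$ of probes, let $\langle S\rangle\subseteq\bbF^m$ be the span of the products of its subsequences, including the empty product $1$. We say $S$ \emph{uses} $j$ once for each term that is a probe at $j$. Put $c=\lceil\sqrt m\,\rceil$. A vertex $v$ is \emph{easy} if its indicator function $\one_v$ lies in $\langle S\rangle$ for some $S$ of length at most $c$.

\begin{lemma}\label{lem:span}
There is a sequence $S$ of fewer than $m$ probes with $\langle S\rangle=\bbF^m$, such that every vertex used more than $c$ times is easy. If the edge weights are $0$-$1$, we can choose $S$ so that no vertex is used more than twice.
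\end{lemma}
\begin{proof}
For $w\ne w'$ let $J(w,w')\neq\emptyset$ be the set of $j$ such that a probe at $j$ separates $w$ from $w'$. We claim that if $|J(w,w')|<c$, then every $v\in J(w,w')$ is easy. One of the functions $u\mapsto\beta_{wu}-\beta_{w'u}$ and $u\mapsto\beta_{uw}-\beta_{uw'}$ is nonzero at $v$. It is a difference of two probes, and it vanishes outside $J(w,w')$. For each of the at most $c-2$ other $u\in J(w,w')$, multiply it by $g-g(u)$, where $g$ is a probe separating $u$ from $v$. The result is a nonzero multiple of $\one_v$, which proves the claim.

We build $S$ greedily. Call $j$ \emph{available} if it is easy or has so far been used fewer than $c$ times. While possible, append a probe at an available vertex that increases $\dim\langle S\rangle$. The length stays below $m$, so fewer than $m/c\le c$ vertices are unavailable. By the claim, every $J(w,w')$ contains an available vertex. Thus the probes at available vertices separate points, and hence generate the unital algebra $\bbF^m$. When the process stops, $\langle S\rangle$ contains $1$ and is closed under multiplication by these probes, so it is $\bbF^m$. In the $0$-$1$ case each probe satisfies $g^2=g$, so no probe is appended twice.
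\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Fix $S$ from Lemma~\ref{lem:span}, and let $\ell=\lceil\log m\rceil$ and $L=\lceil\sqrt{m\log m}\,\rceil\ge c$. In the $0$-$1$ case set $L=c=2$ instead. Call $j\in[m]$ \emph{heavy} if $S$ uses it more than $c$ times. There are fewer than $m/c$ heavy vertices, and none in the $0$-$1$ case.

We define a vertex set $U$ and a map $\theta\colon U\to[m]$. A \emph{realization} of a sequence of probes at $j_1,j_2,\dots$ is a sequence of distinct unlabeled vertices $p_1,p_2,\ldots\in U$ with $\theta(p_a)=j_a$. The set $U$ is the disjoint union of:
\begin{quote}
the $k$ labeled vertices, on which $\theta$ is given by $\varphi$;

$2L+1$ \emph{lists} $(v^a_1,\dots,v^a_m)$, $a\in[2L+1]$, with $\theta(v^a_i)=i$;

$2\ell+2$ realizations $\Pi_0,\dots,\Pi_\ell,\Pi'_0,\dots,\Pi'_\ell$ of $S$;

one \emph{spare} vertex, with $\theta=j$, for each term of $S$ that is a probe at a heavy vertex $j$;

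any number of \emph{extra} vertices, with arbitrary values of $\theta$.
\end{quote}
Take variables $y_{uv}$ for distinct $u,v\in U$, with $y_{uv}=y_{vu}$ in the undirected case. A polynomial is \emph{simple} if it is a linear combination of the monomials $\prod_{uv\in E(G)}y_{uv}$ of simple $k$-labeled graphs $G$ on $U$. A product of simple polynomials that involve disjoint sets of unordered pairs is simple. Let $K$ stand for either $H$ or $H'$. We evaluate a polynomial at a map $\xi\colon U\to V(K)$ by substituting for $y_{uv}$ the weight of the edge $(\xi(u),\xi(v))$ of $K$. We will construct a simple polynomial $P$ and a constant $P_0\ne0$ such that, for both choices of $K$,
\begin{equation}\label{eq:P}
P(\xi)=\begin{cases}P_0&\text{if $\xi=\sigma\circ\theta$ for a bijection $\sigma\colon[m]\to V(K)$ preserving edge weights,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Suppose $h\in\langle S'\rangle$ for a sequence $S'$ with a realization $(p_a)$, and $u\in U$ is not among the $p_a$. Fix an expression of $h$ as a multilinear polynomial in the terms of $S'$. Replace the $a$-th term by $y_{up_a}$ or $y_{p_au}$, according to its direction, and call the resulting simple polynomial $h[u]$. If $\sigma$ is a bijection preserving edge weights and $\xi=\sigma\circ\theta$ on all $p_a$, then
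\begin{equation}\label{eq:read}
h[u](\xi)=h(\sigma^{-1}(\xi(u))).
\end{equation}
We let $P$ be the product of the factors described in the next three steps. In each step we assume $P(\xi)\ne0$ and draw a conclusion about $\xi$.

\medskip\noindent\emph{Step 1: all lists are mapped by the same bijection.} To \emph{test} a tuple $(u_1,\dots,u_m)$ with $\theta(u_i)=i$ against a realization of $S$ means to include the factor $\det(\one_j[u_i])_{i,j\in[m]}$. This factor is simple, since different rows involve disjoint sets of pairs. If $\xi(u_i)=\xi(u_{i'})$ for some $i\ne i'$, then two rows are equal and the factor vanishes, whatever $\xi$ does on the realization.

Choose sets $I_1,\dots,I_\ell\subseteq[m]$ that separate the points of $[m]$. Test the lists $1,\dots,L+1$ against $\Pi_0$. For $j\in[\ell]$ and $a\in[L]$, test against $\Pi_j$ the tuple whose $i$-th entry is $v^{a+1}_i$ if $i\in I_j$, and $v^a_i$ otherwise. For fixed $j$ these tuples are disjoint. Treat the lists $L+1,\dots,2L+1$ in the same way, using $\Pi'_0,\dots,\Pi'_\ell$.

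Each map $\sigma_a\colon i\mapsto\xi(v^a_i)$ is now injective, hence bijective because $|V(K)|\le m$. Moreover $\sigma_{a+1}(I_j)$ is disjoint from $\sigma_a([m]\setminus I_j)$, so it equals $\sigma_a(I_j)$. As the $I_j$ separate points, all $\sigma_a$ equal one bijection $\sigma$.

\medskip\noindent\emph{Step 2: $\sigma$ preserves edge weights.} Let $E_\lambda(K)$ be the set of ordered pairs of weight $\lambda$ in $K$, loops included. For each $\lambda$ in a set $Z\subseteq\bbF$ chosen below, take its own pair of lists $a<a'$ and include the factor
\[
\prod_{(i,j)\in[m]^2\setminus E_\lambda(H)}\big(y_{v^a_iv^{a'}_j}-\lambda\big).
\]
These factors are all nonzero exactly when
\begin{equation}\label{eq:contain}
E_\lambda(K)\subseteq\sigma(E_\lambda(H))\qquad\text{for all }\lambda\in Z.
\end{equation}
Start with $Z=\emptyset$, and keep adding values that shrink the common stabilizer of the sets $E_\lambda(H)$, $\lambda\in Z$, in $\Sym([m])$. After at most $\log m!$ additions (at most two in the $0$-$1$ case) it is the group $\Gamma_0$ of all permutations preserving edge weights. For $K=H$, condition~\eqref{eq:contain} now forces $\sigma\in\Gamma_0$.

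For $K=H'$ we may assume $m'=m$, and we add at most one more value. If $|E_\lambda(H')|>|E_\lambda(H)|$ for some $\lambda$, add this $\lambda$; then no $\sigma$ satisfies~\eqref{eq:contain}. Otherwise $|E_\lambda(H')|=|E_\lambda(H)|$ for all $\lambda$, so the inclusions in~\eqref{eq:contain} are equalities. Their solutions, if there are any, form a coset $\sigma_0\Gamma_0$. If $\sigma_0$ preserves edge weights, so does the whole coset. If not, add a value $\lambda$ with $E_\lambda(H')\ne\sigma_0(E_\lambda(H))$, which excludes the whole coset. In all cases $|Z|\le\binom{2L+1}2$, so there are enough pairs of lists.

\medskip\noindent\emph{Step 3: $\xi=\sigma\circ\theta$ everywhere.} For a spare vertex $u$, the vertex $\theta(u)$ is easy. Realize a sequence of at most $c$ probes witnessing this by list vertices, and include the factor $\one_{\theta(u)}[u]$. By~\eqref{eq:read}, $\xi(u)=\sigma(\theta(u))$.

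Since $L\ge c$, there is a realization $R_1$ of $S$ by the spare vertices and vertices of the lists $1,\dots,L$. There is another one, $R_2$, by the spare vertices and vertices of the lists $L+2,\dots,2L+1$. For every remaining vertex $u$ include the factor $\one_{\theta(u)}[u]$. Use $R_2$ if $u$ lies in some $\Pi_j$, and $R_1$ if $u$ lies in some $\Pi'_j$, is labeled, or is extra. By~\eqref{eq:read}, $\xi=\sigma\circ\theta$ on $U$.

\medskip
No pair of vertices occurs in two factors. In particular, Step 1 joins the $\Pi_j$ only to the lists $1,\dots,L+1$, which $R_2$ avoids, and similarly for the $\Pi'_j$ and $R_1$. No factor joins two labeled vertices. Hence $P$ is simple. Conversely, if $\xi=\sigma\circ\theta$ with $\sigma$ as in~\eqref{eq:P}, then the factors of Steps 1 and 3 equal $1$, and those of Step 2 are nonzero constants. This proves~\eqref{eq:P}.

Let $\nu_i$ be the number of unlabeled vertices with $\theta=i$ that are not extra, and write $x^\nu=\prod_ix_i^{\nu_i}$ and $|\nu|=\sum_i\nu_i$. Then $|\nu|\le(2L+2\ell+4)m$. Suppose $(H,\varphi)\equiv_{|\nu|+D'}(H',\psi)$. Apply this to the monomials of $P$ and use~\eqref{eq:P}. The extra vertices supply any monomial $g$ of degree at most $D'$, and we get
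\[
\sum_{\gamma\in\Gamma}(x^\nu g)(\alpha\circ\gamma)=\sum_{\sigma\in\Sigma}(x^\nu g)(\alpha'\circ\sigma).
\]
By linearity this holds for every polynomial $g$ of degree at most $D'$.

It remains to equalize the exponents. Let $\kappa=2L+1+(2\ell+2)c$. If $i$ is not heavy, then $\nu_i\le\kappa$, and we put $g_i=x_i^{\kappa-\nu_i}$. If $i$ is heavy, let $g_i$ be a polynomial in $x_i$ of degree less than $2m$ that agrees with $x_i^{\kappa-\nu_i}$ at all vertex weights of $H$ and $H'$; recall that these are nonzero. Taking $g=f\prod_ig_i$ gives~\eqref{eq:moments}, with
\[
n_0=|\nu|+\kappa m+2m\,|\{i:i\text{ is heavy}\}|.
\]
This is $O(m^{3/2}\log m)$ in general and $O(m\log m)$ in the $0$-$1$ case.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We first show that, after fixing a few points, the large orbits of a $2$-closed group are covered by Lemma~\ref{lem:free}.

\begin{lemma}\label{lem:structure}
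Let $\Gamma\le\Sym(\Omega)$ be $2$-closed with all orbits of size at most $s$, where $s\ge2$. There are a subgroup $\Delta$ of index at most $s^{4|\Omega|/\sqrt s}$ and a $\Delta$-invariant set $W$ such that:
\begin{enumerate}
\item $\Delta=\Delta^W\times\Delta^{\Omega\setminus W}$;
\item $\Delta^{\Omega\setminus W}$ is $2$-closed, with all orbits of size at most $s/2$;
\item $\Delta^W$ has a free partition in which every component meets every orbit in at most $\sqrt s$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=\sqrt s/2$. For a subgroup $\Delta$ and $i\in\Omega$ put
\[
R(i)=\{j\in\Omega:|\Delta_ij|\le|\Delta j|/2\}.
\]
Thus $j\in R(i)$ iff the orbital of $(i,j)$ contains at most half of $\Delta i\times\Delta j$. In particular, this relation is symmetric and $\Delta$-invariant.

Start with $\Delta=\Gamma$. While there are a point $i$ and an orbit $O$ with $|R(i)\cap O|\ge\delta$, replace $\Delta$ by $\Delta_i$. To count the steps, consider the sum of $2|O'|/\delta-1$ over all orbits $O'$ of size at least $\delta$. Each term is at least $1$, the sum is at most $2|\Omega|/\delta$, and splitting an orbit never increases it. At each step the contribution of $O$ drops by at least $1$. This is clear if $O$ splits into parts of which none, or at least two, have size at least $\delta$. Suppose there is exactly one such part $O'$. Then either $O'$ is disjoint from $R(i)$ or $|O'|\le|O|/2$, and in both cases $|O\setminus O'|\ge\delta$. So there are at most $4|\Omega|/\sqrt s$ steps, each of index at most $s$. The final group $\Delta$ is $2$-closed and satisfies
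\begin{equation}\label{eq:sparse}
|R(i)\cap O|<\delta\qquad\text{for all points $i$ and orbits $O$.}
\end{equation}

Partition $\Omega$ into the connected components of the relation $R$. For any two orbits $O,O'$, the pairs in $O\times O'$ with entries in different components all lie in one orbital, the unique one containing more than half of $O\times O'$. Hence a permutation that agrees on each component with an element of $\Delta$ preserves all orbitals. As $\Delta$ is $2$-closed, the partition is free.

Let $W$ be the union of the components that meet an orbit of size greater than $s/2$. Freeness gives the first statement. A permutation of $\Omega\setminus W$ preserving the orbitals there, extended by the identity on $W$, preserves all orbitals. This gives the second.

For the third, let $O$ be an orbit with $|O|>s/2$. If $l\in R(i)$ and $j\in R(l)\cap O$, then by~\eqref{eq:sparse}
\[
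|\Delta_ij|\le|\Delta_il|\cdot|\Delta_lj|<\delta^2=s/4<|O|/2,
\]
so $j\in R(i)$. By symmetry, $R(i)\cap O$ is the same set for all $i$ in a component $Q$. Since $|O|\ge2$, every $j\in O$ lies in $R(j)$. So this set contains $Q\cap O$, and $|Q\cap O|<\delta$. If $Q$ meets $O$, its family therefore has $r=|O|/|Q\cap O|>\sqrt s$ members, and $Q$ meets every orbit in at most $s/r<\sqrt s$ points.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $\Char\bbF=0$, and let $\Gamma\le\Sym(\Omega)$ be $2$-closed with all orbits of size at most $s$, where $s$ is a power of $2$. Every $\Gamma$-balanced $X$ has a cut of degree
\[
60\,|\Omega|\sqrt s\log s+4s\log t_\Gamma(X)
\]
that lies in one $\Gamma$-class.
\end{lemma}
\begin{proof}
We use induction on $s$. If $s=1$, then $X$ is a single point. Let $s\ge2$, and take $\Delta$ and $W$ from Lemma~\ref{lem:structure}. Put $t_1=t_\Delta(X)$. Then
\[
\log t_1\le\log t_\Gamma(X)+4|\Omega|\log s/\sqrt s.
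\]
Apply Corollary~\ref{cor:balance} to the partition into orbits of $\Gamma$. We get a $\Delta$-balanced cut $Y$ of degree $s\log(t_1/t_2)$, where $t_2=t_\Delta(Y)$. By Lemma~\ref{lem:free}, a further cut of degree $2s\log t_2+\sqrt s\,|\Omega|$ puts the projection to $W$ in one $\Delta^W$-class. By induction, a further cut of degree $60|\Omega|\sqrt{s/2}\log s+2s\log t_2$ puts the projection to $\Omega\setminus W$ in one $\Delta^{\Omega\setminus W}$-class. Since $\Delta$ is the direct product of these two groups, the result lies in one $\Delta$-class. The total degree is at most
\[
4s\log t_1+\Big(1+\frac{60}{\sqrt2}\Big)|\Omega|\sqrt s\log s\le4s\log t_\Gamma(X)+\Big(17+\frac{60}{\sqrt2}\Big)|\Omega|\sqrt s\log s,
\]
and $17+60/\sqrt2<60$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ and $\Sigma$ be as in Section~\ref{sec:simple}; the group $\Gamma$ is $2$-closed. For $f=1$ the left side of~\eqref{eq:moments} is nonzero, so $\Sigma\ne\emptyset$. Hence
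\[
X_1=\{\alpha\circ\gamma:\gamma\in\Gamma\}\qquad\text{and}\qquad X_2=\{\alpha'\circ\sigma:\sigma\in\Sigma\}
\]
are $\Gamma$-classes. If $X_1=X_2$, then $\alpha=\alpha'\circ\sigma$ for some $\sigma\in\Sigma$, and $\sigma$ is the required isomorphism.

Suppose $X_1\ne X_2$, and let $X=X_1\cup X_2$. We claim that $X$ has a cut of degree $D=O(m^{3/2}\log m)$ inside $X_1$ or $X_2$. If $X$ is not $\Gamma$-balanced, then an elementary symmetric polynomial in the variables of some orbit takes one value on $X_1$ and another on $X_2$, so degree $m$ suffices. Otherwise we apply Lemma~\ref{lem:closed} with $m\le s<2m$. Let $f$ be the polynomial of this cut. For a suitable $C$ we have $n\ge n_0+D$, so~\eqref{eq:moments} applies to $f$. One side is zero, and the other is a positive integer times a product of vertex weights. This is impossible in characteristic $0$.
\end{proof}

\begin{remark}
The last paragraph shows that invariants of degree $O(m^{3/2}\log m)$ separate the classes of any $2$-closed group on $m$ points, in characteristic $0$. Also, the effective dichotomies discussed in~\cite{CG} need a witness $G$ for the case $k=1$, and the time bound given there is doubly exponential. By Theorem~\ref{thm:main}, exhaustive search finds a witness in $2^{O(m^3\log^2m)}$ field operations.
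\end{remark}

\section{Graphs of bounded degree}

We use a theorem of Babai, Cameron and P\'alfy~\cite{BCP}: for every $d$ there is a constant $A_d$ such that a primitive permutation group of degree $n$ whose composition factors have order at most $d!$ has order at most $n^{A_d}$.

Call a group \emph{$d$-bounded} if all composition factors of all its subgroups have order at most $d!$. As in the work of Luks~\cite{Luk82}, a group of automorphisms of a graph of maximum degree at most $d$ is $d$-bounded if it fixes a vertex in each connected component. Indeed, the pointwise stabilizers of the balls of radius $0,1,2,\dots$ around these vertices form a normal series, and each factor embeds in a direct power of $\Sym([d])$. The next proof follows the recursion of~\cite{Luk82}.

\begin{lemma}\label{lem:bcp}
Let $\Delta\le\Sym(\Omega)$ be $d$-bounded with all orbits of size at most $s$, and put $\Psi(\Delta)=\sum_{i\in\Omega}\log|\Delta i|$. Every $\Delta$-balanced $X$ has a one-point cut of degree $A_d\Psi(\Delta)+s\log t_\Delta(X)$.
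\end{lemma}
\begin{proof}
We use induction on $|\Delta|$. If $\Delta$ is trivial, then $X$ is a single point. Otherwise we may assume that some orbit has size exactly $s\ge2$. The group acts primitively on a system of $n\ge2$ blocks in this orbit. The kernel $\Delta'$ of that action has index at most $n^{A_d}$, and $\Psi(\Delta')\le\Psi(\Delta)-s\log n$. Corollary~\ref{cor:balance} and the induction hypothesis give a one-point cut of degree
\[
A_d\Psi(\Delta')+s\log t_{\Delta'}(X)\le A_d\Psi(\Delta)+s\log t_\Delta(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Here $n_0=O(m\log m)$ in Lemma~\ref{lem:reduction}. As in the proof of Theorem~\ref{thm:main}, it suffices to show that a union $X$ of two distinct $\Gamma$-classes has a cut of degree $O_d(m\log m)$ inside one of them.

The connected components of $H$ form a free partition for $\Gamma$. So the two classes have different multisets of types on some family, whose components have size $b$, say. Choose a symmetric polynomial in $b$ variables, of degree at most $b$, that separates the multisets $\{x_i:i\in Q\}$ for $x\in X$ and $Q$ in the family. Let $z_Q$ be this polynomial in the variables of $Q$. If the multiset of the values $z_Q$ differs between the two classes, an elementary symmetric polynomial in the $z_Q$ gives a cut of degree $m$.

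Otherwise, choose $\lambda$ such that the two classes have different multisets of types on the components with $z_Q=\lambda$. By Lemma~\ref{lem:count}, there is a cut of degree $m$ on which these are fixed components $Q_1,\dots,Q_r$. Let $Y$ be its projection to $Q_1\cup\dots\cup Q_r$. Then $Y$ is balanced on each $Q_a$, and a point of $Y$ determines the $\Gamma$-class. In the group induced on each $Q_a$ by its setwise stabilizer, take the stabilizer of a vertex, and let $\Delta$ be the direct product of these groups. It is $d$-bounded, and $t_\Delta(Y)\le2\,r!\,b^r\le2m^r$. By Corollary~\ref{cor:balance} and Lemma~\ref{lem:bcp}, $Y$ has a one-point cut of degree $A_dm\log m+b\log(2m^r)$. This is $O_d(m\log m)$, since $rb\le m$.
\end{proof}

\section{Counterexample to a linear bound}

In this section we prove Theorem~\ref{thm:lower}. Fix integers $r\ge2$, $h\ge0$ and $b\ge2^r$. Take the complete $r$-ary tree of height $h$ with root $\rho$, and call its vertices \emph{nodes}. Let $C(w)$ be the set of child nodes of $w$. To each node of height $0$ attach $b$ further children, called \emph{leaves}; these are not nodes. Let $\Gamma$ now be the automorphism group of this rooted tree.

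Order the nodes linearly. For $\gamma\in\Gamma$ and a set $S$ of nodes, let $\sgn(\gamma,S)=\pm1$ be the parity of the number of pairs in $S$ whose order $\gamma$ reverses. Define recursively
\[
\chi_w(\gamma)=\sgn(\gamma,C(w))\prod_{u\in C(w)}\chi_u(\gamma),\qquad\chi=\chi_\rho .
\]

Let $T_n$ be the Chebyshev polynomial with $T_n(\cos\vartheta)=\cos n\vartheta$. For $z\in(-1,1)$, the equation $T_n(y)=z$ has $n$ distinct roots, all in $(-1,1)$. A \emph{$z$-assignment} $y$ gives a real number to each node and leaf, as follows. The root gets $z$. The $n$ children of a node $w$, where $n=r$ or $n=b$, get the $n$ roots of $T_n(y)=y_w$ in some order. The group $\Gamma$ acts simply transitively on the $z$-assignments. The value at a leaf determines the values at all its ancestors, so different leaves get different values. Put
\[
V(y)=\prod_w\ \prod_{u,u'\in C(w),\ u<u'}(y_{u'}-y_u)\ne0 .
\]
Then $V(y\circ\gamma)=\chi(\gamma)V(y)$.

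\begin{lemma}\label{lem:chebyshev}
Let $D_h=br^h\,h(r-1)/2$. For a polynomial $f$ in the leaf variables, let $\Lambda_hf(z)=\sum_yf(y)/V(y)$, where $y$ ranges over the $z$-assignments. Then $\Lambda_hf$ is a polynomial in $z$ of degree at most $(\deg f-D_h)/(br^h)$. In particular, it is zero if $\deg f<D_h$.
\end{lemma}
\begin{proof}
The first $n-1$ elementary symmetric functions of the roots of $T_n(y)=z$ do not depend on $z$, and the last is affine in $z$. So a symmetric polynomial of degree at most $e$ in these roots is a polynomial in $z$ of degree at most $e/n$. This proves the case $h=0$.

For $h\ge1$ we may assume that $f=f_1\cdots f_r$, where $f_a$ is a monomial in the leaves below the $a$-th child of $\rho$. Let $p_a=\Lambda_{h-1}f_a$, and let $y_1,\dots,y_r$ be the roots of $T_r(y)=z$. Summing over their orderings gives
\[
\Lambda_hf(z)=\frac{\det\big(p_a(y_j)\big)_{a,j\in[r]}}{\prod_{j<j'}(y_{j'}-y_j)} .
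\]
The right side is a (possibly zero) symmetric polynomial in $y_1,\dots,y_r$. By induction its degree is at most
\[
\frac{\deg f-rD_{h-1}}{br^{h-1}}-\binom r2=\frac{\deg f-D_h}{br^{h-1}} .
\]
The first paragraph, with $n=r$, completes the proof.
\end{proof}

Now let $h\ge1$. We define an undirected graph that computes $\chi$.
\begin{quote}
For each node $w$, each $S\subseteq C(w)$ and $\varepsilon=\pm1$ there is a \emph{state} $(w,S,\varepsilon)$. We write $w^\varepsilon$ for $(w,C(w),\varepsilon)$.

For each state $(w,S,\varepsilon)$, each $u\in C(w)\setminus S$ and $\delta=\pm1$ there is a \emph{gate}. It is adjacent to its \emph{inputs} $(w,S,\varepsilon)$ and $u^\delta$, and to its \emph{output} $\big(w,S\cup\{u\},\varepsilon\delta(-1)^{|\{s\in S:s>u\}|}\big)$.

Each leaf is a vertex, adjacent to $w^+$, where $w$ is its parent.

Finally, each vertex defined so far receives a new pendant neighbor.
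\end{quote}
The pendant vertices make the graph twin-free. A node of positive height has $(r+1)2^{r+1}$ states and gates, and there are fewer than $r^h/(r-1)$ such nodes. So the graph has at most $2(6\cdot2^r+b+2)r^h\le16br^h$ vertices.

Each $\gamma\in\Gamma$ induces an automorphism of this graph. On states it is
\[
(w,S,\varepsilon)\mapsto\Big(\gamma w,\ \gamma S,\ \varepsilon\sgn(\gamma,S)\prod_{u\in S}\chi_u(\gamma)\Big),
\]
so that $w^\varepsilon\mapsto(\gamma w)^{\varepsilon\chi_w(\gamma)}$. A gate goes to the gate whose inputs are the images of its inputs. Outputs are respected because
\[
\sgn(\gamma,S\cup\{u\})=\sgn(\gamma,S)\,(-1)^{|\{s\in S:s>u\}|}\,(-1)^{|\{s\in S:\gamma s>\gamma u\}|}.
\]
This automorphism exchanges $\rho^+$ and $\rho^-$ iff $\chi(\gamma)=-1$.

We divide the vertices other than leaves into \emph{kinds}, which these automorphisms preserve. The kind of a state $(w,S,\varepsilon)$ records the height of $w$ and $|S|$, and also $\varepsilon$ if $S=\emptyset$. The kind of a gate records that it is a gate, the height of $w$, and $|S|$. The pendant vertices form one more kind. Give different kinds different weights, all at least $5$, and give a leaf $i$ the weight $2+x_i$. Obtain $H(x)$ by changing the weight of $\rho^+$ to $4$, and $H'(x)$ by changing the weight of $\rho^-$ to $4$ instead. Fix a $0$-assignment $y$, and let $H=H(y)$ and $H'=H'(y)$.

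\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For any graph $G$, the function $f(x)=\hom(G,H(x))-\hom(G,H'(x))$ is a polynomial of degree at most $|V(G)|$. The automorphisms above show that $f(x\circ\gamma)=\chi(\gamma)f(x)$. Hence $f/V$ is constant on the $0$-assignments, and $\Lambda_hf(0)=|\Gamma|f(y)/V(y)$. By Lemma~\ref{lem:chebyshev},
\[
\hom(G,H)=\hom(G,H')\qquad\text{whenever }|V(G)|<D_h .
\]

Suppose $\sigma$ is an isomorphism from $H$ to $H'$. It preserves kinds, maps $\rho^+$ to $\rho^-$, and fixes every leaf, since the leaves have distinct weights in $(1,3)$. We show by induction on the height that $\sigma$ fixes every $w^+$, which is a contradiction. If $w$ has height $0$, then $w^+$ is the only state adjacent to its leaves. Otherwise let $u_1<\dots<u_r$ be the children of $w$, and let $S_a=\{u_1,\dots,u_a\}$. The state $(w,\emptyset,+)$ is the only vertex of its kind at distance two from $u_1^+$, so it is fixed. If $(w,S_{a-1},+)$ is fixed, then so is the gate with inputs $(w,S_{a-1},+)$ and $u_a^+$, being their only common neighbor of its kind. Its output $(w,S_a,+)$ is its only neighbor of that kind, so it is fixed too. For $a=r$ we get that $w^+$ is fixed.

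It remains to choose the parameters. Given a large $m$, let $r=\lfloor(\log m)/2\rfloor$, let $h$ be largest with $16r^h\le\sqrt m$, and let $b=\lfloor m/(16r^h)\rfloor\ge2^r$. The graphs have at most $m$ vertices, and
\[
D_h\ge mh(r-1)/64=\Omega(m\log^2m/\log\log m).
\]
For the last statement take $r=2$, $b=4$ and $h=\lfloor\log(m/64)\rfloor$, so that $D_h=\Omega(m\log m)$. A state is then an input of at most $4$ gates, and it has at most $4$ other neighbors besides its pendant vertex. All other vertices have degree at most $4$.
\end{proof}

\section{Fields of finite characteristic}

The new part of Theorem~\ref{thm:charp} is the bound. Without a bound, the first statement can be read from the proof in~\cite{CG}. The second is the cancellation argument used by Faben and Jerrum~\cite{FJ15}.

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
With $\Gamma,\Sigma$ as in Section~\ref{sec:simple}, let $X=\{\alpha\circ\gamma:\gamma\in\Gamma\}\cup\{\alpha'\circ\sigma:\sigma\in\Sigma\}$. The vectors in $X$ have at most two different multisets of entries. So those with the same multiset as $\alpha$ form a cut of degree $m$. On this cut, once $x_1,\dots,x_{i-1}$ are fixed, $x_i$ takes at most $m-i+1$ values. Hence $\{\alpha\}$ is a cut of $X$ of degree $m+\binom m2$. For its polynomial $f$, the left side of~\eqref{eq:moments} is $(\prod_i\alpha_i)^\kappa|\Aut(H,\varphi)|$. If $p\nmid|\Aut(H,\varphi)|$ this is nonzero, so $\alpha'\circ\sigma=\alpha$ for some $\sigma\in\Sigma$.

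If $p$ divides $|\Aut(H,\varphi)|$, take $\gamma\in\Aut(H,\varphi)$ of order $p$. Let $H'$ be the weighted subgraph induced on its fixed points, and let $\psi=\varphi$. Composition with $\gamma$ permutes the maps $\xi$ in the sum $\hom_\varphi(G,H)$ and preserves their contributions. The maps whose image is not contained in $H'$ fall into cycles of length $p$, and so they cancel.
\end{proof}

\section{Forcing generalized quasirandom graphs}\label{sec:graphons}

A \emph{kernel} is a bounded symmetric measurable function $U\colon[0,1]^2\to\mathbb R$, and a \emph{graphon} is a kernel with values in $[0,1]$. A kernel is \emph{$q$-step} if it is almost everywhere constant on each product of two parts of a partition of $[0,1]$ into $q$ sets of positive measure, and $q$ is the least such number. For a simple graph $G$ let $t(G,U)=\int\prod_{uv\in E(G)}U(x_u,x_v)\,dx$. A set of graphs \emph{forces} $U$ if every kernel $U'$ with $t(G,U')=t(G,U)$ for all $G$ in the set satisfies this equality for all simple $G$. For a $q$-step kernel, $t(\cdot,U)=\hom(\cdot,H)$, where $H$ is a twin-free weighted graph on $q$ vertices whose vertex weights are the measures of the parts.

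The next lemma replaces a test of quadratic size from~\cite[Proposition 14.44]{Lov12} and~\cite{GKP}.

\begin{lemma}\label{lem:steps}
Let $U$ be a $q$-step kernel. If a kernel $U'$ satisfies $t(G,U')=t(G,U)$ for all simple $G$ with at most $4q+2$ vertices, then $U'$ is a step kernel with at most $q$ parts.
\end{lemma}
\begin{proof}
For $x\in[0,1]^q$ and $T\subseteq[q]$ let $a_T(x)$ be the function $v\mapsto\prod_{j\in T}U'(v,x_j)$. For $T_0,\dots,T_q\subseteq[q]$ let $\omega(x)=a_{T_0}(x)\wedge\dots\wedge a_{T_q}(x)$, in the exterior power of $L^2[0,1]$. Then
\[
\Big\|\int\omega(x)\otimes\omega(x)\,dx\Big\|^2=\iint\Big(\det\big(\langle a_{T_i}(x),a_{T_j}(x')\rangle\big)_{i,j}\Big)^2\,dx\,dx' .
\]
The right side is a linear combination of densities of simple graphs with $2q+2(q+1)$ vertices. It vanishes with $U$ in place of $U'$, because the $a_T$ then lie in a space of dimension $q$. So it vanishes for $U'$, and taking the trace on the left gives $\omega=0$ almost everywhere. Thus the $a_T(x)$ span a space of dimension at most $q$ for almost all $x$.

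Suppose $U'$ is not a step kernel with at most $q$ parts. Let $M\subseteq L^\infty[0,1]$ be a subspace with $1\in M$ and $\dim M\le q$. The unital algebra $\{g:gM\subseteq M\}$ is contained in $M$, so it consists of the step functions of a partition with at most $q$ parts. Since $U'$ is symmetric, this algebra cannot contain $U'(\cdot,x_j)$ for almost all $x_j$. Therefore $M+U'(\cdot,x_j)M$ is larger than $M$ for a set of $x_j$ of positive measure. Start with the constant functions and choose $x_1,\dots,x_q$ in turn. By Fubini's theorem, the $a_T(x)$ span a space of dimension at least $q+1$ on a set of positive measure, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphon}]
By Lemma~\ref{lem:steps}, a kernel $U'$ that agrees with $U$ on small graphs is given by a weighted graph with at most $q$ vertices. The upper bound now follows from Theorem~\ref{thm:main} with $k=0$.

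For the lower bound take $H,H'$ from Theorem~\ref{thm:lower} with $m=q$. They have the same total vertex weight. Dividing by it, we obtain two step graphons with equal densities for all graphs of the stated size. They are given by nonisomorphic twin-free weighted graphs, so by Theorem~\ref{thm:main} some larger graph distinguishes them.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bab16} L.~Babai. Graph isomorphism in quasipolynomial time. In \emph{Proc.\ 48th STOC}, 684--697, 2016.
\bibitem{BCP} L.~Babai, P.~J. Cameron and P.~P. P\'alfy. On the orders of primitive groups with restricted nonabelian composition factors. \emph{J. Algebra}, 79:161--168, 1982.
\bibitem{CFI} J.-Y. Cai, M.~F\"urer and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12:389--410, 1992.
\bibitem{CG} J.-Y. Cai and A.~Govorov. On a theorem of Lov\'asz that $\hom(\cdot,H)$ determines the isomorphism type of $H$. arXiv:1909.03693. Preliminary version in \emph{Proc.\ ITCS}, 2020.
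\bibitem{FJ15} J.~Faben and M.~Jerrum. The complexity of parity graph homomorphism: an initial investigation. \emph{Theory of Computing}, 11:35--57, 2015.
\bibitem{Gob95} M.~G\"obel. Computing bases for rings of permutation-invariant polynomials. \emph{J. Symbolic Comput.}, 19:285--291, 1995.
\bibitem{GKP} A.~Grzesik, D.~Kr\'al' and O.~Pikhurko. Forcing generalised quasirandom graphs efficiently. \emph{Combin. Probab. Comput.}, 33:16--31, 2024.
\bibitem{HDPD} S.~Hordan, H.~Derksen, M.~Petrache and N.~Dym. Degree bounds for separating polynomial and neural invariants for point clouds. arXiv:2610.26612, 2026.
\bibitem{Lov67} L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.}, 18:321--328, 1967.
\bibitem{Lov06} L.~Lov\'asz. The rank of connection matrices and the dimension of graph algebras. \emph{European J. Combin.}, 27:962--970, 2006.
\bibitem{Lov12} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.
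\bibitem{LS08} L.~Lov\'asz and V.~T. S\'os. Generalized quasirandom graphs. \emph{J. Combin. Theory Ser. B}, 98:146--163, 2008.
\bibitem{Luk82} E.~M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. \emph{J. Comput. System Sci.}, 25:42--65, 1982.
\bibitem{Sch09} A.~Schrijver. Graph invariants in the spin model. \emph{J. Combin. Theory Ser. B}, 99:502--511, 2009.
\bibitem{You} B.~Young. Equality on all \#CSP instances yields constraint function isomorphism via interpolation and intertwiners. arXiv:2211.13688.
\end{thebibliography}

\end{document}
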